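# A short proof of the realisation theorem for extended intersection forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy determined which isomorphisms between the extended intersection forms of two normally bordant, simply connected $4k$-manifolds are induced by h-cobordisms. His proof uses a two-sided refinement of his extended surgery obstruction theory. We give a direct proof that uses no surgery obstruction theory. It consists of two inductions, each performing one surgery at a time. We also replace Nagy's criterion, which involves all the rings $\mathbb Z/n$, by a single integral equation, and we weaken his freeness hypothesis.

## 1. Introduction

### Setting

Manifolds are smooth, compact and oriented. Coefficients are integral unless indicated. Fix an even integer $q\ge2$, a simply connected space $B$, and an oriented stable vector bundle $\xi$ over $B$. A *normal map* is a map $f:M\to B$ covered by a map $\nu_M\to\xi$ of oriented stable bundles.

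Throughout, $M_0$ and $M_1$ are closed $2q$-manifolds, and $f_i:M_i\to B$ are *normal $(q-1)$-smoothings*, that is, $q$-connected normal maps. For a normal bordism $F:W\to B$ between them, we write $\partial W=-M_0\sqcup M_1$ and denote the inclusions by $j_i:M_i\to W$.

The *Q-form*, or extended intersection form, of $f_i$ is the intersection form on $H_q(M_i)$ together with $f_{i*}:H_q(M_i)\to H_q(B)$. Thus an *isomorphism of Q-forms* is a group isomorphism $I:H_q(M_0)\to H_q(M_1)$ with
$$Iy\cdot Iy'=y\cdot y',\qquad f_{1*}I=f_{0*}.$$
An h-cobordism $W$ *induces* $I$ if $j_{0*}=j_{1*}I$. For $q>2$, if $W$ is also a normal bordism, the h-cobordism theorem then gives a diffeomorphism $h:M_0\to M_1$ with $f_1h\simeq f_0$ and $h_*=I$.

Following [N2], we say that $I$ *extends to the systems of Q-forms* if for each $n\ge2$ there is an isomorphism
$$I_n:H_q(M_0;\mathbb Z/n)\to H_q(M_1;\mathbb Z/n)$$
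that preserves the mod $n$ intersection forms and satisfies $f_{1*}I_n=f_{0*}$ and $I_n\rho=\rho I$. Here $\rho$ is reduction mod $n$.

For a closed $2q$-manifold $N$, let $D:H^q(N)\to H_q(N)$ be Poincaré duality, so that $Du\cdot y=\langle u,y\rangle$. Put
$$f_i^!=Df_i^*:H^q(B)\to H_q(M_i).$$

### Previous results

Realisation theorems were known for simply connected 4-manifolds [W1, K3] and for highly connected, almost parallelisable manifolds [K1]. The general results are due to Nagy. Suppose that $H_q(B)$ is free and that $W_0$ is a normal bordism between $f_0$ and $f_1$.

* If the Q-forms are isomorphic, then $W_0$ is normally bordant rel boundary to an h-cobordism [N1, Theorem 1.2]. This is a case of Crowley's Q-form conjecture.
* The h-cobordism can be chosen to induce a given isomorphism $I$ if and only if $I$ extends to the systems of Q-forms [N2, Theorem 1.2].
* If $H_{q-1}(B)$ is also free, every $I$ is induced in this way [N2, Theorem 1.1].

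To my knowledge, Nagy's proofs are the only ones in the literature. In [N1] he constructs a monoid of extended quasi-formations and an obstruction in it. He proves invariance and realisation theorems for this obstruction, and shows that an extended $L$-group vanishes. In [N2] he develops a two-sided version of this theory. Torsion in $H_{q-1}(B)$ requires a further algebraic construction for automorphisms, to which the general case is reduced using the main theorem of [N1].

### What is new

We work under the hypothesis

**(T)** $f_{0*}$ maps the torsion subgroup of $H_q(M_0)$ onto the torsion subgroup of $H_q(B)$.

This holds trivially if $H_q(B)$ is free. It also holds, for example, if $H_q(M_0)$ is finite.

**Theorem.** *Assume (T). Let $F_0:W_0\to B$ be a normal bordism between $f_0$ and $f_1$, and let $I$ be an isomorphism of their Q-forms. The following are equivalent.*

*(i) $W_0$ is normally bordant rel boundary to an h-cobordism inducing $I$.*

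*(ii) Some normal bordism between $f_0$ and $f_1$ is an h-cobordism inducing $I$.*

*(iii) $I$ extends to the systems of Q-forms.*

*(iv) $If_0^!=f_1^!$.*

For free $H_q(B)$, the equivalence of (i), (ii) and (iii) is exactly [N2, Theorem 1.2]. Condition (iv) and the weaker hypothesis (T) are new, but the main contribution is the proof. Its only inputs are textbook algebraic topology and surgery below the middle dimension. It uses no result of [N1] or [N2], and no surgery obstruction group or monoid. In Section 6 we deduce [N2, Theorems 1.1 and 1.4] and [N1, Theorem 1.2].

The plan is first to kill the classes $j_{1*}Iy-j_{0*}y$, and then to kill the cokernel of $H_q(\partial W)\to H_q(W)$ without reviving them. The idea of killing the graph of an isometry goes back to Wall [W1], and the graph also appears in Nagy's algebra. The comparison of a manifold and its surgery through their common part is taken from Kervaire and Milnor [KM, §5], as is the separate treatment of primitive and torsion classes. What we add is a way to control the kernel of $H_q(\partial W)\to H_q(W)$ during these surgeries.

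## 2. Three standard facts

We treat maps to $B$ as inclusions by using mapping cylinders. Since $f_0$ is $q$-connected, $B$ is weakly equivalent to a complex with finite $q$-skeleton. So for $B$, as for compact manifolds, the evaluation pairing of $H^q$ with $H_q$ is perfect modulo torsion.

**(F1) Surgery below the middle dimension** ([W2, Theorems 1.1 and 1.2], [K2, Lemma 2 and Proposition 4]). *Let $F:W\to B$ be a normal map with $\dim W=2q+1$. For $k\le q$ and $\omega\in\pi_{k+1}(B,W)$, there is an embedding $S^k\times D^{2q+1-k}\subset\operatorname{int}W$, with core representing $\partial\omega$, such that the normal map extends over the trace of the surgery. Finitely many such surgeries make $F$ $q$-connected.*

These surgeries preserve the normal bordism class rel boundary.

**(F2) Duality.** *For a $(2q+1)$-manifold $Y$, put $K(Y)=\ker\big(H_q(\partial Y)\to H_q(Y)\big)$. Then*
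$$K(Y)=\{D(u|_{\partial Y}) : u\in H^q(Y)\},$$
*and any two elements of $K(Y)$ have intersection number zero.*

Indeed, Poincaré–Lefschetz duality identifies $H_q(\partial Y)\to H_q(Y)$, up to sign, with the coboundary $H^q(\partial Y)\to H^{q+1}(Y,\partial Y)$. This gives the first claim. For the second, if $y\in K(Y)$, then $D(u|_{\partial Y})\cdot y=\langle u|_{\partial Y},y\rangle=0$.

**(F3) Splitting.** *The map $f_i^*:H^q(B)\to H^q(M_i)$ is injective with free cokernel. Hence $f_i^!$ is split injective and is an isomorphism on torsion subgroups.*

Indeed, $H_k(B,M_i)=0$ for $k\le q$. So $H^q(B,M_i)=0$, and $H^{q+1}(B,M_i)\cong\operatorname{Hom}(H_{q+1}(B,M_i),\mathbb Z)$ is torsion-free. The cokernel of $f_i^*$ is a finitely generated subgroup of the latter group.

## 3. The effect of one surgery

Let $F:W\to B$ be a normal bordism with $F$ $q$-connected. In particular, $W$ is simply connected. Let $x\in H_q(W)$ satisfy $F_*x=0$. Then $x$ comes from $H_{q+1}(B,W)$, which equals $\pi_{q+1}(B,W)$ by the Hurewicz theorem. So (F1) lets us do surgery on an embedded $S^q\times D^{q+1}$ representing $x$.

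Call the result $F':W'\to B$. Up to homotopy, the trace is obtained from either $W$ or $W'$ by attaching one $(q+1)$-cell. Hence $F'$ is again $q$-connected.

Let $X=W\setminus\operatorname{int}(S^q\times D^{q+1})$ be the common part of $W$ and $W'$. Then $\partial X=\partial W\sqcup(S^q\times S^q)$. Put
$$\ell=[S^q\times\mathrm{pt}],\qquad m=[\mathrm{pt}\times S^q],$$
oriented so that $\ell$ maps to $x$ and $\ell\cdot m=1$. We have $\ell\cdot\ell=m\cdot m=0$, and $m\cdot\ell=1$ because $q$ is even.

We use the same letter for a class in $H_q(\partial X)$ and for its images. A *relation* is an element of $K(X)$, that is, a class
$$\gamma+a\ell+bm\qquad(\gamma\in H_q(\partial W),\ a,b\in\mathbb Z)$$
that vanishes in $H_q(X)$.

**Lemma.**

*(a) The inclusions induce isomorphisms $H_q(X)/\langle m\rangle\cong H_q(W)$ and $H_q(X)/\langle\ell\rangle\cong H_q(W')$.*

*(b) If $\gamma+a\ell+bm$ and $\gamma'+a'\ell+b'm$ are relations, possibly equal, then*
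$$\gamma\cdot\gamma'+ab'+a'b=0.$$

*(c) For every $u\in H^q(W)$, the class $D(u|_{\partial W})+\langle u,x\rangle m$ is a relation.*

*Proof.* (a) We obtain $W$ from $X$ by attaching a $(q+1)$-cell along $m$ and then a $(2q+1)$-cell. The same holds for $W'$ with $\ell$ in place of $m$.

(b) This is the second claim of (F2) for $X$.

(c) The restriction of $u$ to $S^q\times S^q$ takes the value $\langle u,x\rangle$ on $\ell$ and the value $0$ on $m$. Its Poincaré dual is therefore $\langle u,x\rangle m$. Apply the first claim of (F2) to $u|_X$. ∎

## 4. Proof that (iv) implies (i)

By (F1) we may replace $F_0$ by a $q$-connected $F:W\to B$. Consider
$$\Delta=\{(-y,Iy):y\in H_q(M_0)\}\subset H_q(M_0)\oplus H_q(M_1)=H_q(\partial W).$$
Since $I$ is an isomorphism of Q-forms, the intersection form of $\partial W$ vanishes on $\Delta$, and $\Delta$ maps to zero in $H_q(B)$. The inclusion $\Delta\subset K(W)$ is equivalent to $j_{0*}=j_{1*}I$.

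### Step 1. Arrange that $\Delta\subset K(W)$

Suppose that $\gamma\in\Delta$ does not lie in $K(W)$. Its image $x\in H_q(W)$ satisfies $F_*x=0$. Do surgery on $x$.

By Lemma (a), there is a relation $\gamma-\ell+bm$. Pairing it with itself by Lemma (b) gives $-2b=0$. So $\gamma-\ell$ is a relation, and $\gamma\in K(W')$.

Now let $\gamma'\in\Delta\cap K(W)$. By Lemma (a), there is a relation $\gamma'+b'm$. Pairing it with $\gamma-\ell$ gives $b'=0$. So $\gamma'\in K(W')$ as well.

Thus $\Delta\cap K(W')$ strictly contains $\Delta\cap K(W)$. Ascending chains of subgroups of the finitely generated abelian group $\Delta$ terminate. After finitely many surgeries, therefore, $\Delta\subset K(W)$.

### Step 2. Find surgeries that preserve $\Delta\subset K(W)$

Assume that $\Delta\subset K(W)$. For $Y=W$, $X$ or $W'$, put
$$G(Y)=\operatorname{coker}\big(H_q(\partial W)\to H_q(Y)\big).$$
Since $j_{0*}=j_{1*}I$, the group $G(W)$ is also the cokernel of each of $j_{0*}$ and $j_{1*}$.

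**Claim.** *Every $g\in G(W)$ has a representative $x\in H_q(W)$ with $F_*x=0$ such that surgery on $x$ gives $\Delta\subset K(W')$. If $g$ has finite order, then so does $x$.*

*Proof.* We first construct a homomorphism $s:H^q(M_0)\to H^q(W)$ satisfying
$$sf_0^*=F^*,\qquad D\big(s(\alpha)|_{\partial W}\big)=(-D\alpha,\,ID\alpha)\quad\text{for all }\alpha. \tag{1}$$
By (F3), $H^q(M_0)$ is the direct sum of $f_0^*H^q(B)\cong H^q(B)$ and a free abelian group. On the first summand, put $s(f_0^*v)=F^*v$. The second equation in (1) holds there by (iv), because
$$D(F^*v|_{\partial W})=(-f_0^!v,\ f_1^!v).$$
For each basis element $\alpha$ of the free summand, we have $(-D\alpha,ID\alpha)\in\Delta\subset K(W)$, so (F2) supplies a suitable $s(\alpha)$. This defines $s$. The first coordinate in (1) shows that $j_0^*s=\mathrm{id}$.

Take any representative $x_0$ of $g$. The homomorphism $\alpha\mapsto\langle s(\alpha),x_0\rangle$ is evaluation on some $y\in H_q(M_0)$. Then $x=x_0-j_{0*}y$ represents $g$, and
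$$\langle s(\alpha),x\rangle=0\quad\text{for all }\alpha\in H^q(M_0). \tag{2}$$
Taking $\alpha=f_0^*v$ gives $\langle v,F_*x\rangle=0$ for all $v\in H^q(B)$. So $F_*x$ is torsion, and it is zero if $H_q(B)$ is free. In general, (T) gives a torsion class $t\in H_q(M_0)$ with $f_{0*}t=F_*x$. Replacing $x$ by $x-j_{0*}t$ preserves (2) and makes $F_*x=0$.

Do surgery on $x$. By (1), (2) and Lemma (c) with $u=s(\alpha)$, every element of $\Delta$ is a relation. Hence $\Delta\subset K(W')$.

Finally, if $g$ has finite order, then $kx=j_{0*}z$ for some $k\ge1$ and $z\in H_q(M_0)$. By (2), $\langle\alpha,z\rangle=\langle s(\alpha),kx\rangle=0$ for all $\alpha$. So $z$ is torsion, and hence so is $x$. ∎

### Step 3. Arrange also that $G(W)=0$

Suppose that $G(W)\ne0$. We choose $g\in G(W)$ as below and do the surgery given by the Claim. By Lemma (a),
$$G(W)=G(X)/\langle m\rangle,\qquad G(W')=G(X)/\langle\ell\rangle,$$
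and $\ell$ maps to $g$ in $G(W)$.

**Case 1: $G(W)$ has torsion.** Choose $g\ne0$ of finite order. Then $nx=0$ for some $n\ge1$, so there is a relation $n\ell+bm$. Pairing it with itself gives $2nb=0$. So $n\ell$ is a relation. Thus $\ell$ is a torsion element of $G(X)$, and it is nonzero because $g\neq0$.

Pairing $n\ell$ with any relation of the form $\gamma'+b'm$ gives $b'=0$. So $m$ has infinite order in $G(X)$, and the torsion subgroup of $G(X)$ injects into $G(W)$. Therefore
$$|\operatorname{Tor}G(W')|=\big|(\operatorname{Tor}G(X))/\langle\ell\rangle\big|<|\operatorname{Tor}G(X)|\le|\operatorname{Tor}G(W)|.$$
After finitely many such surgeries, $G(W)$ is free.

**Case 2: $G(W)$ is free.** Choose a basis element $g$. There is a homomorphism $H_q(W)\to G(W)\to\mathbb Z$ sending $x$ to $1$, and it is given by a class $u\in H^q(W)$. By Lemma (c), $m=0$ in $G(X)$. Hence $G(W')\cong G(W)/\langle g\rangle$ is free of smaller rank. After finitely many such surgeries, $G(W)=0$.

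### Step 4. The result is an h-cobordism

Both maps $j_{i*}$ are now onto in degree $q$. They are isomorphisms in lower degrees, because $F$ and $f_i=Fj_i$ are $q$-connected. So $H_k(W,M_i)=0$ for $k\le q$ and $i=0,1$. For $k\ge q+1$, duality and universal coefficients give
$$H_k(W,M_i)\cong H^{2q+1-k}(W,M_{1-i})=0.$$
All three manifolds are simply connected, so $W$ is an h-cobordism by Whitehead's theorem. It induces $I$ because $\Delta\subset K(W)$. It is normally bordant rel boundary to $W_0$ by construction. This proves (i). ∎

## 5. The remaining implications

The implication (i) ⇒ (ii) is trivial.

**(ii) ⇒ (iii).** The h-cobordism gives an orientation-preserving homotopy equivalence $h:M_0\to M_1$ with $f_1h\simeq f_0$ and $h_*=I$. Take $I_n=H_q(h;\mathbb Z/n)$.

**(iii) ⇒ (iv).** Put $\varepsilon=If_0^!-f_1^!$. For $v\in H^q(B)$ and $z\in H_q(M_0;\mathbb Z/n)$, we have
$$\rho(If_0^!v)\cdot I_nz=\rho(f_0^!v)\cdot z=\langle v,f_{0*}z\rangle=\langle v,f_{1*}I_nz\rangle=\rho(f_1^!v)\cdot I_nz. \tag{3}$$
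The mod $n$ intersection form is nonsingular, by Poincaré duality and the self-injectivity of $\mathbb Z/n$. Since $I_n$ is onto, $\rho(\varepsilon v)=0$. So $\varepsilon v$ is divisible by every $n$ in the finitely generated group $H_q(M_1)$, and hence $\varepsilon v=0$.

This completes the proof of the Theorem. ∎

## 6. Consequences

For an arbitrary isomorphism $I$ of Q-forms, computation (3) is valid over $\mathbb Z$, with $I$ in place of $I_n$. It shows that $\varepsilon v$ is orthogonal to all of $H_q(M_1)$. Thus
$$\varepsilon=If_0^!-f_1^!\ \text{ always takes values in }\operatorname{Tor}H_q(M_1). \tag{4}$$
In the first two corollaries, $F_0:W_0\to B$ is any normal bordism between $f_0$ and $f_1$.

**Corollary 1** ([N2, Theorem 1.1]). *If $H_q(B)$ and $H_{q-1}(B)$ are free, then every isomorphism of Q-forms is induced by an h-cobordism normally bordant rel boundary to $W_0$. For $q>2$, it is therefore induced by a diffeomorphism over $B$.*

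*Proof.* The group $H^q(B)$ is torsion-free, so $H_q(M_1)$ is torsion-free by (F3). By (4), condition (iv) holds. ∎

**Corollary 2** ([N1, Theorem 1.2] when $H_q(B)$ is free). *Assume (T). If the Q-forms of $f_0$ and $f_1$ are isomorphic, then $W_0$ is normally bordant rel boundary to an h-cobordism.*

*Proof.* Let $I$ be an isomorphism of Q-forms. By (F3), $f_0^!$ has a left inverse $r$. Put $I'=I-\varepsilon r$, so that $I'f_0^!=f_1^!$.

By this equation and (F3), $I'$ is bijective on torsion subgroups. By (4), it agrees with $I$ modulo torsion. So $I'$ is an isomorphism preserving intersection numbers.

By (F2), $(-f_0^!v,f_1^!v)=D(F_0^*v|_{\partial W_0})$ lies in $K(W_0)$ for every $v\in H^q(B)$. Hence $f_{1*}\varepsilon=f_{0*}f_0^!-f_{1*}f_1^!=0$, and so $f_{1*}I'=f_{0*}$. Apply the Theorem to $I'$. ∎

For the last corollary, let $f_0=f_1=f:M\to B$, and suppose that $H_q(B)$ is free with basis $e_1,\dots,e_d$. Write $H_q(M)=L\oplus T$ with $L$ free and $T$ finite. There are unique $z_k\in L$ with $f_*y=\sum_k(z_k\cdot y)e_k$ for all $y$. The canonical element of [N2] is
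$$\hat\mu=\sum_k z_k\otimes e_k\in L\otimes H_q(B).$$

**Corollary 3** ([N2, Theorem 1.4]). *An automorphism $I=\left[\begin{smallmatrix}a&0\\ b&c\end{smallmatrix}\right]$ of the Q-form on $L\oplus T$ extends to the system of Q-forms if and only if $c=\mathrm{id}$ and $(b\otimes\mathrm{id})(\hat\mu)=0$.*

*Proof.* By the Theorem with $W_0=M\times[0,1]$, the automorphism $I$ extends if and only if it fixes the image of $f^!$ pointwise.

Choose $v_k\in H^q(B)$ dual to the basis $e_k$. Then $f^!v_k\equiv z_k$ modulo $T$. So, by (F3), the image of $f^!$ is generated by $T$ and the $z_k$. By (4), $az_k=z_k$. Hence $I$ fixes this image exactly when $c=\mathrm{id}$ and $bz_k=0$ for all $k$. ∎
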